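# A direct proof of Gitik's lower bound for the precipitousness of $NS_{\mu^+}$

Claude

*Autonomous unpublished manuscript*

## Abstract

Gitik proved that, under GCH, precipitousness of $NS_{\mu^+}$ for a regular $\mu>\aleph_1$ yields an $(\omega,\mu+1)$-repeat point in the core model. We give a direct proof from the basic form of Mitchell's covering lemma. It does not pass through the earlier bound of an $(\omega,\mu)$-repeat point.

## 0. Introduction

The result reproved here is Theorem 1.1 of [Gi2]. A forcing construction of [Gi1] shows that it is optimal. Gitik's proof, the only one we know, resumes the proof of 2.5.1 in [Gi1]. It inherits from there a separate treatment of up-repeat points, an $(\omega,\mu)$-repeat point, the "good" covering models, and a construction of long closed sets of indiscernibles. We need none of these and assume nothing from either paper. The prerequisites are three standard facts about the core model, stated in Section 2.

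We argue by contradiction. The absence of a repeat point is used only in Lemma 1.2, an elementary statement about the sequence of measures. One chain of elementary submodels shows that the lemma applies where it is needed. A second chain produces an ordinal that both belongs and does not belong to its union.

Several ideas are Gitik's: the least relevant ordinal, the set that pins it down, and the suprema of a model below indiscernibles [Gi1, Gi2, Gi3]. Proposition 2.1 is a version of Claims 2–5 of [Gi2], and its method goes back to Jech [Je]. The middle of our Claim 4 corresponds to Claim 8 of [Gi2]. Our Claim 1 is a weak form of the club guessing in [Gi2, 2.1] and [D-Sh]. Claim 2 was suggested by Mitchell's accumulation points [Mi2], although it does not use their theory.

Section 1 contains the statement and the lemma. Section 2 prepares the generic ultrapowers, and Section 3 gives the proof.

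## 1. On sequences of measures without a repeat point

As in [Gi2], we assume throughout that no inner model satisfies $\exists\alpha\ o(\alpha)=\alpha^{++}$. Let $K=K(\mathcal F)$ be Mitchell's core model, and let $o(\nu)$ be the length of $\mathcal F$ at $\nu$. Put $\kappa=\mu^+$ and $U_\beta=\mathcal F(\kappa,\beta)$.

**Definition.** An ordinal $\alpha$ with $\alpha+\mu<o(\kappa)$ is an *$(\omega,\mu+1)$-repeat point* if $\operatorname{cf}\alpha=\omega$ and every set in $\bigcap_{i\le\mu}U_{\alpha+i}$ lies in $\bigcap_{i\le\mu}U_{\eta+i}$ for unboundedly many $\eta<\alpha$.

**Theorem 1.1** (Gitik). *Assume GCH. If $\mu>\aleph_1$ is regular and $NS_{\mu^+}$ is precipitous, then $K$ has an $(\omega,\mu+1)$-repeat point over $\mu^+$.*

**Remark.** It is noted in [Gi2] that precipitousness on the cofinalities $\omega$ and $\mu$ is already enough. We use the hypothesis of the theorem as stated and do not reprove that variant.

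From now on, assume the hypotheses of the theorem and suppose that $K$ has no such point.

For $A\in\mathcal P(\kappa)\cap K$ let $\|A\|=\{\beta<o(\kappa): A\in U_\beta\}$. By normality, the sets $\|A\|$ are closed under complements and under unions of $\kappa$-sequences from $K$. We often use Łoś's theorem together with coherence: $\mathrm{Ult}(K,U_\beta)$ has the same subsets of $\kappa$ as $K$, and its measures on $\kappa$ are the $U_\eta$ with $\eta<\beta$.

**Lemma 1.2.** *Let $0<b\le o(\kappa)$ and $\operatorname{cf}^K b\le\kappa$. There are ordinals $\gamma<b\le\delta\le b+\mu$ and $E,f\in K$ such that*
$$\|E\|\setminus\gamma=[\gamma,\delta),\quad\text{and } f \text{ represents }\gamma\text{ in }\mathrm{Ult}(K,U_\beta)\text{ for all }\beta\in[\gamma,\delta).\tag{1}$$

**Proof.** Work in $K$. Call a pair $\gamma<b\le\delta$ *admissible* if (1) holds for some $E$ and $f$. The pair $(0,o(\kappa))$ is admissible. Suppose that every admissible pair has $\delta>b+\mu$.

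Fix an admissible pair. Call $\beta\in[\gamma,\delta)$ *new* if $\beta=\min(\|A\|\setminus\gamma)$ for some $A$. In that case put
$$E'=\{\nu\in E: A\cap\nu\notin\mathcal F(\nu,\eta)\text{ whenever }f(\nu)\le\eta<o(\nu)\}.$$
Then $\|E'\|\setminus\gamma=[\gamma,\beta]$ and $\|E'\setminus A\|\setminus\gamma=[\gamma,\beta)$. Hence no ordinal in $[b,b+\mu]$ is new.

Let $\gamma'=\sup\{\beta+1:\beta<b\text{ is new}\}$. Since $\gamma$ is new, $\gamma'>\gamma$. Also $\gamma'<b$, since otherwise a diagonal union of at most $\kappa$ sets $E'$ would make $(\gamma,b)$ admissible.

Let $\delta'$ be the least new ordinal above $b$, or $\delta$ if there is none. For $\beta\in[\gamma',\delta')$, the model $\mathrm{Ult}(K,U_\beta)$ computes $\gamma'$ from $\gamma$ as the strict supremum of the new ordinals below $\beta$. So $(\gamma',\delta')$ is admissible. Moreover, whenever $\|A\|$ meets $[\gamma,b+\mu]$, it meets $[\gamma,\gamma')$.

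Repeat this step to obtain $\gamma_0<\gamma_1<\cdots$ with supremum $\alpha\le b$. Given $A\in\bigcap_{i\le\mu}U_{\alpha+i}$, choose $B$ with
$$\|B\|=\Big\{\eta+\mu: \eta+\mu<o(\kappa)\text{ and }A\in\bigcap_{i\le\mu}U_{\eta+i}\Big\}.$$
As $\alpha+\mu\in\|B\|$, for each $n$ there is such an $\eta=\eta_n$ with $\eta_n+\mu\in[\gamma_n,\gamma_{n+1})$. Now $\eta+\mu$ is the least multiple of $\mu$ above $\eta$, so $\eta_{n+1}\ge\eta_n+\mu\ge\gamma_n$. Thus $\alpha$ is an $(\omega,\mu+1)$-repeat point, a contradiction. □

**Corollary 1.3.** *If $I\in K$, $I\subseteq\gamma\le o(\kappa)$ and $|I|^K\le\kappa$, then $I\subseteq\|A\|\subseteq\gamma$ for some $A$.*

**Proof.** For $\beta\in I$, the lemma with $b=\beta+1$ gives $E$ with $\beta\in\|E\|\subseteq\beta+\mu$. By $\kappa$-completeness we may shrink $E$ so that $\max\|E\|=\beta$. Take the diagonal union of these sets. □

## 2. On generic ultrapowers and their indiscernibles

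We use the following facts. See [Mi1] and [Mi3], in particular [Mi3, Theorem 4.19] for (F3). For (F1) see also [Gi-Mi, §1], and for (F2) see [Mi-Sc].

**(F1)** $K$ satisfies GCH and is unchanged by set forcing. Every elementary embedding of $K$ into a transitive class is an iterated ultrapower by measures of $\mathcal F$, with increasing critical points.

**(F2)** If $\nu\ge\omega_2$, then $\operatorname{cf}((\nu^+)^K)\ge|\nu|$.

**(F3)** Let $\nu\ge\omega_2$ be regular in $K$, and let $x\subseteq\nu$ with $|x|^\omega<|\nu|$. There are $\varepsilon<\nu$, a set $N$ with $x\subseteq N\subseteq\nu$, and a function $h\in K$ with these properties.

- Each $\zeta\in N\setminus\varepsilon$ either lies in $h''[N\cap\zeta]^{<\omega}$ or is an *indiscernible*.
- An indiscernible $\zeta$ is a cardinal of $K$. It is assigned a measure $\mathcal F(\alpha_\zeta,\beta_\zeta)$ with $\zeta<\alpha_\zeta\le\nu$ and $\alpha_\zeta\in h''[\zeta]^{<\omega}$.
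- For each $A\in\mathcal P(\nu)\cap K$, all large $\zeta$ with $\alpha_\zeta=\nu$ satisfy $\zeta\in A\iff A\in\mathcal F(\nu,\beta_\zeta)$.

Let $j:V\to M$ be the ultrapower by a generic ultrafilter $G$ for $NS_\kappa$. As usual, we speak of generic objects as if they existed. By (F1), $G\cap K=U_\alpha$ for some $\alpha$, which we call the *index* of $M$.

The core model of $M$ agrees with $K$ below $\kappa$, and its measures on $\kappa$ are the $U_\beta$ with $\beta<\alpha$. It has the same subsets of $\kappa$ and the same functions from $\kappa$ to $\alpha$ as $K$, so we denote it by $K$ too. The model $M$ satisfies GCH and $|\kappa|=\mu$, and it contains $\mathcal P(\kappa)^V$. Since $j$ fixes the ordinals below $\kappa$, they have the same properties in $M$ as in $V$.

A *$V$-club* or *$K$-club* is a club of $\kappa$ in the model named. A property that $\kappa$ has in every $M$ holds on a $V$-club. Call an ordinal *relevant* if it is the index of some $M$. Thus $A\in K$ is nonstationary in $V$ if $\|A\|$ contains no relevant ordinal.

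Let $\alpha^*$ be the least relevant ordinal. By Corollary 1.3, fix $A_0$ with $\max\|A_0\|=\alpha^*$. For $\beta<o(\kappa)$, let $\beta^*$ be the largest element of $\|A_0\|$ that is at most $\beta$, if there is one. Then $\beta^*=\alpha^*$ for all $\beta\ge\alpha^*$.

We copy this below $\kappa$. For $Y\in\mathcal P(\kappa)\cap K$, read $Y\in\mathcal F(\nu,\eta)$ as $Y\cap\nu\in\mathcal F(\nu,\eta)$ when $\eta<o(\nu)$, and as $\nu\in Y$ when $\eta=o(\nu)$. Let $s(\nu)$ be the largest $\eta\le o(\nu)$ with $A_0\in\mathcal F(\nu,\eta)$, if there is one. Define $r(\nu)$ by $o(\nu)=s(\nu)+r(\nu)$. For $i<\mu$ put
$$Y^{(i)}=\{\nu: r(\nu)\ge i\text{ and }Y\in\mathcal F(\nu,s(\nu)+i)\}.$$
Then $Y^{(i)}\in U_\beta$ iff $\beta^*+i\le\beta$ and $Y\in U_{\beta^*+i}$. If $Y$ and $Z$ are disjoint, so are $Y^{(i)}$ and $Z^{(i)}$.

**Proposition 2.1.** *Suppose that $M$ has index $\alpha=\alpha^*+i$ with $i<\mu$, and that $\operatorname{cf}^M\kappa>\omega$. Then $\{\nu:r(\nu)<i\}$ contains a club in $M$. In particular $i>0$.*

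**Proof.** The function $r$ is defined on a $V$-club. Suppose that $T=\{\nu:r(\nu)\ge i\}$ is stationary in $M$. For $Y\in U_\alpha$, the set $T\setminus Y^{(i)}$ belongs to no relevant measure, so it misses a $V$-club. Therefore
$$U_\alpha=\{Y\in\mathcal P(\kappa)\cap K: T\setminus Y^{(i)}\text{ is nonstationary in }M\}\in M.$$
By (F2) in $M$, any countably many members of $U_\alpha$ occur in a $\kappa$-sequence from $K$. By normality they almost contain a single member of $U_\alpha$, and as $\operatorname{cf}^M\kappa>\omega$ they have nonempty intersection. So the ultrapower of the core model of $M$ by $U_\alpha$ is well founded. By (F1) in $M$, $U_\alpha=U_\beta$ for some $\beta<\alpha$, which is impossible. □

Fix a $V$-club $\Gamma$ on which $r$ is defined, and whose members $\nu$ of uncountable cofinality satisfy:

**(a)** if $Y\in K$ and $\nu\in Y^{(0)}$, then $Y^{(0)}$ contains a club of $\nu$;

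**(b)** if $r(\nu)<\mu$, then $r<r(\nu)$ on a club of $\nu$.

Such a club exists because both statements hold of $\kappa$ in every $M$ with $\operatorname{cf}^M\kappa>\omega$. For (a), note that $Y^{(0)}$ contains a $V$-club whenever $Y\in U_{\alpha^*}$. Statement (b) is Proposition 2.1.

For the rest of this section work in some $M$ with index $\alpha$ and $\operatorname{cf}\kappa\le\omega_1$. Call $x$ *small* if $|x|^\omega<\mu$. Sets of size $\omega_1$ are small. A *Prikry set* is a small unbounded subset of $\kappa$ that is almost contained, that is, contained apart from a bounded set, in every $K$-club. A *Prikry sequence* is an increasing sequence whose range is a Prikry set.

A *labelling* is a partial function $g\in K$ from $\kappa$ to $\alpha$ such that $g^{-1}\{\beta\}\in U_\beta$ for all $\beta\in\operatorname{ran}g$, and $\operatorname{ran}g$ is closed under $\beta\mapsto\beta^*$. Any $\kappa$ normal measures can be separated by disjoint sets. Hence every subset of $\alpha$ of size at most $\kappa$ in $K$ is contained in the range of a labelling.

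We say that $g$ *labels* $y$ if $y$ is almost contained in every $A$ with $\operatorname{ran}g\subseteq\|A\|$. We shall use this constantly in the following form:

> A statement expressible in $K$ holds for all large $\nu\in y$, provided that it holds $U_\beta$-almost everywhere for each $\beta\in\operatorname{ran}g$.

A labelling with larger range also labels $y$, and it agrees with $g$ on a final segment of $y$. So any two labellings of $y$ agree on a final segment, and we may speak of *the labels* of $y$. Statements about labels always refer to a final segment.

The next proposition is the only place where (F3) is used. Its last clause is well known (compare [Mi2, 2.5 and 2.6]), but we include the derivation.

**Proposition 2.2.** *For each small $x\subseteq\kappa$ there are a $K$-club $D$ and a labelling $g$ of $y=x\cap D$ such that every large $\zeta\in y$ that is a limit point of $y$ satisfies*
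$$g(\nu)<g(\zeta)\quad\text{for all large }\nu\in y\cap\zeta.\tag{2}$$
*In particular, $y$ is bounded or is a Prikry set, and every Prikry set has a labelling.*

**Proof.** Let $\zeta$ be regular in $K$, with $\mu<\zeta\le\kappa$. Consider the pairs $(D,I)\in K$ in which $D$ is a club of $\zeta$ and $I\subseteq o(\zeta)$ has size at most $\zeta$ in $K$. Call such a pair a *cover at $\zeta$* if $x\cap D$ is almost contained, below $\zeta$, in each member of $\bigcap_{\eta\in I}\mathcal F(\zeta,\eta)$. Covers exist: apply (F3) to $x\cap\zeta$, let $D$ consist of the closure points of $h$ above $\varepsilon$, and use (F2) to cover the indices assigned to the points of $x\cap D$.

We first show that covers at the large $K$-regular $\zeta\in x$ can be given by a function in $K$. Enumerate the pairs at $\zeta$ in type $(\zeta^+)^K$, uniformly in $K$, and let $p(\zeta)$ be the position of a cover. Apply (F3) at $\kappa$ to $x\cup\operatorname{ran}p$. No indiscernible lies between $\zeta$ and $(\zeta^+)^K$. So for large $\zeta$, induction shows that $p(\zeta)$ is in the closure of $\zeta+1$ under $h$. That closure has size $\zeta$ in $K$. Over the pairs whose positions lie in it, take the diagonal intersection $D(\zeta)$ of the clubs and the union $I(\zeta)$ of the index sets. Then $(D(\zeta),I(\zeta))$ is a cover at $\zeta$.

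Now let $(D',I')$ be a cover at $\kappa$. For $\beta\in I'$, let $(D_\beta,I_\beta)$ be the pair represented by $\zeta\mapsto(D(\zeta),I(\zeta))$ modulo $U_\beta$. Let $D\subseteq D'$ be a $K$-club almost contained in every $D_\beta$. Let $g$ be a labelling whose range includes $I'$ and every $I_\beta$.

Since $I_\beta\subseteq\beta$, for each $\beta\in I'$ the following hold for $U_\beta$-almost all $\zeta$:

- $\zeta$ is regular in $K$, and $D\cap\zeta$ is almost contained in $D(\zeta)$;
- $\{\nu<\zeta:g(\nu)<g(\zeta)\}\in\mathcal F(\zeta,\eta)$ for all $\eta\in I(\zeta)$.

So they hold for all large $\zeta\in y$, and (2) follows. □

Say that $Y\subseteq\nu$ *reaches $\gamma$ at $\nu$* if some subset of $Y$ of size at most $\omega_1$ meets every set in $\bigcap_{\gamma\le\eta<o(\nu)}\mathcal F(\nu,\eta)$. The empty intersection is taken to be $\mathcal P(\nu)\cap K$. When $\nu$ is not mentioned, we mean $\nu=\kappa$ and evaluate the definition in $M$.

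**Proposition 2.3.** *For $Y\subseteq\kappa$ the following are equivalent.*

1. *$Y$ reaches $\gamma$.*
2. *Some small $x\subseteq Y$ is contained in no $A\in K$ with $\|A\|\subseteq\gamma$.*
3. *$Y$ contains a Prikry set with labels $\ge\gamma$.*

**Proof.** The implications from 3 to 1 and from 1 to 2 follow from the definitions. Given $x$ as in 2, take $D$ and $g$ from Proposition 2.2. By Corollary 1.3, take $A$ with $\operatorname{ran}g\cap\gamma\subseteq\|A\|\subseteq\gamma$. If $g<\gamma$ on a final segment of $x\cap D$, then $x\subseteq A\cup(\kappa\setminus D)\cup\varepsilon$ for some $\varepsilon<\kappa$, contrary to 2. So $\{\nu\in x\cap D:g(\nu)\ge\gamma\}$ is unbounded, which gives 3. □

## 3. On the strength of precipitousness

We now derive a contradiction. Elementary submodels are taken in $M$, of a large $H_\chi$ with a predicate for $K$, and they contain $\kappa$. We repeatedly use the following observation.

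**(P)** If $C\in X$ is closed in $\kappa$, $\rho\in C$ and $\tau=\min(X\setminus\rho)<\kappa$, then $\tau\in C$. If $\rho\notin X$, then $C$ is unbounded in $\tau$.

Indeed, otherwise $\sup(C\cap\tau)$ would be an element of $X$ in $[\rho,\tau)$.

**Claim 1.** *If $\operatorname{cf}^M\kappa=\omega$, then every $V$-club $C$ reaches $0$.*

**Proof.** Let $X\ni C$ be a countably closed elementary submodel of size $\omega_1$. By (F2), some $K$-club $D$ is almost contained in all the $K$-clubs of $X$. Since $C\cap D$ is a $V$-club, it contains a cofinal sequence $\langle\rho_n:n<\omega\rangle$. The set $\{\min(X\setminus\rho_n):n<\omega\}$ belongs to $X$. By (P), it is contained in $C$ and almost contained in each $K$-club of $X$. By elementarity it is a Prikry set. □

Let $b$ be the least ordinal such that, in some $M$ with $\operatorname{cf}^M\kappa=\omega$, some $V$-club fails to reach $b$. Fix witnesses $M_0$ and $C^*$. Claim 1 gives $b>0$. Also $b\le\alpha^*$: an ultrapower of index $\alpha^*$ has $\operatorname{cf}\kappa=\omega$ by Proposition 2.1, and in it no set reaches $\alpha^*$. In particular, every $A$ with $\|A\|\subseteq b$ is nonstationary in $V$.

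**Claim 2.** $\operatorname{cf}^K b\le\kappa$.

**Proof.** Otherwise $\operatorname{cf}^K b=(\kappa^+)^K$. Work in $M_0$. If $x$ is small, then by Proposition 2.3 the set $x\cap C^*$ is contained in some $A$ with $\|A\|\subseteq b$. So some $V$-club contained in $C^*$ misses $x$, and this club reaches every $\gamma<b$.

We can therefore build in $M_0$ a chain $\langle X_t:t<\omega_1\rangle$ of countable elementary submodels, together with closed sets $C_t\in X_{t+1}$, such that $C_t\subseteq C^*\setminus X_t$ and $C_t$ reaches every $\gamma<b$. Let $X=\bigcup_tX_t$, and let $Z$ be the closure of $X\cap\kappa$ in $\kappa$.

Apply Proposition 2.2 to $Z\cap C^*$. The labels obtained are below $b$. They lie in a set of size at most $\kappa$ in $K$, so they are bounded below $b$. Hence $Z\cap C^*$ fails to reach some $\gamma<b$. We show that it does reach $\gamma$.

Choose countable Prikry sets $y_t\subseteq C_t$ with labels $\ge\gamma$. Apply Proposition 2.2 to the closure of $\bigcup_ty_t$. This gives a closed Prikry set $y\subseteq C^*$, labelled by $g$, which almost contains each $y_t$. Given a large $\varepsilon<\kappa$, pick $\rho_t\in y_t\cap y$ above $\varepsilon$ with $g(\rho_t)\ge\gamma$, and put $\tau_t=\min(X\setminus\rho_t)$.

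By (P), $\tau_t\in C_t$, so $\tau_t\notin X_t$. Thus the $\tau_t$ take uncountably many values. Since $\operatorname{cf}\kappa=\omega$, there is a strictly increasing sequence $\langle\tau_{t_n}:n<\omega\rangle$ with supremum $\zeta<\kappa$. We have $\tau_{t_n}<\rho_{t_{n+1}}\le\tau_{t_{n+1}}$. So $\zeta\in Z\cap y$, and $g(\zeta)>\gamma$ by (2). As $\varepsilon$ was arbitrary, $Z\cap C^*$ reaches $\gamma$, a contradiction. □

Apply Lemma 1.2 to $b$, obtaining $\gamma_0<b\le\delta\le b+\mu$, a set $E$ and a function $f_0$. Put $\gamma=\gamma_0+\mu$ and $f=f_0+\mu$.

We have $\gamma<b$. Otherwise Corollary 1.3 gives $A$ with $[\gamma_0,b)\subseteq\|A\|\subseteq b$. Then a $V$-club contained in $C^*\setminus A$ fails to reach $\gamma_0$ in $M_0$, contrary to the choice of $b$.

The relevant ordinals in $\|E\|$ are below $\delta\le\alpha^*+\mu$. Shrinking $\Gamma$, we may assume that $r<\mu$ on $\Gamma\cap E$. Consequently:
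$$\text{if a Prikry set }y\subseteq\Gamma\text{ has labels in }[\gamma,\delta),\text{ then all large }\nu\in y\text{ have }\nu\in E\text{ and }r(\nu)<\mu.\tag{3}$$

Call $M$ *suitable* if $\theta=\operatorname{cf}^M\kappa$ is $\omega$ or $\omega_1$, $\theta^+<\mu$, and in $M$:

- some $V$-club fails to reach $\delta$;
- every $V$-club contains a Prikry set with labels in $[\gamma,\alpha^*)$.

By the choice of $b$, the model $M_0$ is suitable.

Let $M$ be suitable, and let $C\subseteq\Gamma$ be a $V$-club that does not reach $\delta$. A *tower* is a continuous chain $\langle X_t:t\le\theta^+\rangle$ of elementary submodels, with $X_t\in X_{t+1}$ and $\theta\cup\{\mu,\gamma,A_0,C\}\subseteq X_0$, whose last member $X$ satisfies:

**(T1)** $X$ is a union of fewer than $\theta$ small sets.

**(T2)** Every function from $\theta$ to $X$ has a restriction to an unbounded subset of $\theta$ that belongs to $X$.

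**Claim 3.** *Given a tower, there is a Prikry sequence $\tau=\langle\tau_\xi:\xi<\theta\rangle\in X$ of points of $C$ with the following property. The ordinals $\sigma_\xi=\sup(X\cap\tau_\xi)$ satisfy $\sigma_\xi<\tau_\xi$, have cofinality $\theta^+$, and form a Prikry sequence in $C$ whose labels are at least $\gamma$ and do not belong to $X$.*

**Proof.** Write $X\cap\kappa$ as a union of fewer than $\theta$ small sets $x_k$, and apply Proposition 2.2 to each. By (F2), the ranges of the resulting labellings lie in one set $I\in K$ of size at most $\kappa$ in $K$. Take $A$ with $I\cap\alpha^*\subseteq\|A\|\subseteq\alpha^*$.

Since $A$ is nonstationary, $C\setminus A$ contains a Prikry set with labels in $[\gamma,\alpha^*)$. This set meets each $x_k$ in a bounded set, for an unbounded intersection would have labels in $I\cap\alpha^*$ and so be almost contained in $A$. Hence there is a Prikry sequence $\langle\rho_\xi:\xi<\theta\rangle$ in $C\setminus X$ with labels $\ge\gamma$.

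Put $\tau_\xi=\min(X\setminus\rho_\xi)$. After thinning out we may assume that $\tau_\xi<\rho_{\xi'}$ for $\xi<\xi'$ and, by (T2), that $\tau\in X$. Dropping an initial part of the tower, assume $\tau\in X_0$. As in Claim 1, $\tau$ is a Prikry sequence in $C$.

Let $\sigma^t_\xi=\sup(X_t\cap\tau_\xi)$. For $t<\theta^+$ the sequence $\sigma^t$ belongs to $X_{t+1}$. For fixed $\xi$, the ordinals $\sigma^t_\xi$ increase strictly and continuously to $\sigma_\xi\le\rho_\xi<\tau_\xi$. They all lie in $C$, by (P).

We prove the following statement.

> $(\dagger)$ Let $a\subseteq\theta$ be unbounded and $\langle\gamma_\xi:\xi\in a\rangle\in X$. Suppose there is a Prikry sequence $\langle\rho'_\xi:\xi\in a\rangle$ with $\sigma_\xi\le\rho'_\xi<\tau_\xi$ and labels $\ge\gamma_\xi$. Then $\sigma\restriction a$ is a Prikry sequence with labels $>\gamma_\xi$.

By elementarity, for each $t<\theta^+$ there is a Prikry sequence $\rho^t\in X$ with $\sigma^t_\xi<\rho^t_\xi<\tau_\xi$ and labels $\ge\gamma_\xi$. Necessarily $\rho^t_\xi<\sigma_\xi$. The closure of the union of their ranges has size $\theta^+$, so it is small. Proposition 2.2 gives a closed Prikry set $y$ and a labelling $g$.

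For each $t$ we have $\rho^t_\xi\in y$ and $g(\rho^t_\xi)\ge\gamma_\xi$ from some $\xi$ on, and the same bound works for $\theta^+$ many $t$. So for large $\xi\in a$, the ordinal $\sigma_\xi$ is a limit of points of $y$ with label $\ge\gamma_\xi$. Thus $\sigma_\xi\in y$, and $g(\sigma_\xi)>\gamma_\xi$ by (2). This proves $(\dagger)$.

Taking $\rho'=\rho$ and $\gamma_\xi=\gamma$, we see that $\sigma$ is a Prikry sequence with labels above $\gamma$. Suppose that unboundedly many of its labels belong to $X$. By (T2), the sequence of labels of $\sigma\restriction a$ belongs to $X$ for some unbounded $a$. Apply $(\dagger)$ to this sequence, with $\rho'=\sigma\restriction a$. It says that these labels exceed themselves, which is absurd. □

**Claim 4.** *No suitable $M$ has a tower with $X\cap\mu\in\mu$.*

**Proof.** Take $\tau$, $\sigma$ and $\sigma^t$ from Claim 3 and its proof. We show that the labels of $\sigma$ belong to $X$ after all. Throughout, $\xi$ is sufficiently large. Each $\tau_\xi$ has uncountable cofinality, since $X$ is bounded in it, and $\sigma_\xi$ lies in every club of $\tau_\xi$ that belongs to $X$.

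For a labelling $g$, define $\bar g(\nu)=\beta$ iff $\nu\in(g^{-1}\{\beta\})^{(0)}$. Suppose that $g$ labels $y\subseteq\Gamma$ and that $g'$ is any labelling. Checking almost everywhere, we see that for large $\nu\in y$ the ordinal $g(\nu)^*$ exists, and
$$g(\nu)^*\in\operatorname{ran}g'\ \Longrightarrow\ \bar g'(\nu)=g(\nu)^*,\tag{4}$$
$$r(\nu)<\mu\ \Longrightarrow\ g(\nu)=g(\nu)^*+r(\nu).\tag{5}$$
In particular $\bar g(\nu)=g(\nu)^*$.

Apply Proposition 2.2 to $\{\sigma^t_\xi:t\le\theta^+,\ \xi<\theta\}$, obtaining $D$ and $g$. Since $\sigma$ is a Prikry sequence, $D$ is unbounded in $\sigma_\xi$. By (a), $\bar g$ has the constant value $\bar g(\sigma_\xi)$ on a club of $\sigma_\xi$. Intersecting $\theta$ clubs of $\theta^+$, we find one $t<\theta^+$ such that, for all large $\xi$,
$$\sigma^t_\xi\in D\quad\text{and}\quad\bar g(\sigma^t_\xi)=\bar g(\sigma_\xi).$$

So $\sigma^t$ is a Prikry sequence, and it belongs to $X$. Choose $g'\in X$ that labels both $\sigma^t$ and $\tau$. Then
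$$g(\sigma_\xi)^*=g(\sigma^t_\xi)^*=g'(\sigma^t_\xi)^*\in\operatorname{ran}g'.$$
By (a) again, $\bar g'$ has the constant value $\bar g'(\tau_\xi)$ on a club of $\tau_\xi$. Such a club can be found in $X$, and then it contains $\sigma_\xi$. Using (4), we get
$$g(\sigma_\xi)^*=\bar g'(\sigma_\xi)=\bar g'(\tau_\xi)=g'(\tau_\xi)^*\in X.\tag{6}$$

The labels of $\sigma$ and $\tau$ are below $\delta$, since $C$ does not reach $\delta$. By (3), $r(\sigma_\xi)<\mu$. Now $g(\sigma_\xi)\ge\gamma$ and $\gamma$ is a multiple of $\mu$, so (5) gives $g(\sigma_\xi)^*\ge\gamma$. By (6), the labels of $\tau$ are also at least $\gamma$. Hence $r(\tau_\xi)<\mu$, again by (3).

Apply (b) at $\tau_\xi$, with a club in $X$. It gives $r(\sigma_\xi)<r(\tau_\xi)\in X\cap\mu$, so $r(\sigma_\xi)\in X$. By (5) and (6), $g(\sigma_\xi)\in X$. This contradicts Claim 3. □

It remains to find a tower forbidden by Claim 4. In any suitable $M$ we can build a continuous chain $\langle X_t:t\le\theta^+\rangle$ that contains the required parameters and has $X_t\in X_{t+1}$, $|X_t|<\mu$ and $X_t\cap\mu\in\mu$. Every element of its union $X$ of size less than $\mu$ is a subset of $X$. We must arrange (T1) and (T2).

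**Case 1: $\mu$ is not the successor of a cardinal of countable cofinality.** Use $M_0$. By GCH, all sets of size less than $\mu$ are small. So (T1) holds. Also ${}^\omega X_t\subseteq X$ for each $t<\omega_1$, which gives (T2). This contradicts Claim 4.

**Case 2: $\mu=\lambda^+$ with $\operatorname{cf}\lambda=\omega$.** Suppose that we have a suitable $M$ with $\theta=\omega_1$. Then (T1) holds because $|X|=\lambda$. A function from $\omega_1$ to $X$ has its range in some $X_t$ with $t<\omega_2$. So it maps an uncountable set into some $x\in X$ of size less than $\lambda$. There are fewer than $\mu$ partial functions from $\omega_1$ to $x$, so all of them belong to $X$. This gives (T2), and again contradicts Claim 4. The following claim therefore finishes the proof.

**Claim 5.** *In Case 2 there is a suitable $M$ with $\operatorname{cf}^M\kappa=\omega_1$.*

**Proof.** By CH, $M_0$ has towers of models of size $\omega_1$. By Claim 3 and (3), every $V$-club contains a point of $E$ of cofinality $\omega_1$. So some ultrapower with $\operatorname{cf}\kappa>\omega$ has its index in $\|E\|$, and hence below $\delta$.

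Among the ultrapowers with $\operatorname{cf}\kappa>\omega$, choose $M$ with least index $\alpha=\alpha^*+i$. Then $\alpha<\delta$ and $i<\mu$, and no set reaches $\delta$ in $M$. Every ultrapower of smaller index has $\operatorname{cf}\kappa=\omega$. So on a $V$-club, $r(\nu)<i$ implies $\operatorname{cf}\nu=\omega$. By Proposition 2.1, $\kappa$ has in $M$ a club of points of countable cofinality. Thus $\operatorname{cf}^M\kappa=\omega_1$.

Let $C$ be a $V$-club. In every ultrapower of index below $\alpha$ we have $j(f)(\kappa)=\gamma$, and every $V$-club reaches $\gamma$, because $\gamma<b$. So in $V$ we can choose decreasing clubs $\langle C_k:k\le i\rangle$, with $C_0=C$, such that

> if $\nu\in C_{k+1}$ and $r(\nu)<i$, then $C_k\cap\nu$ reaches $f(\nu)$ at $\nu$.

Let $Y=\{\nu:r(\nu)<i\text{ and }\nu\in C_{r(\nu)+1}\}$. For $\nu\in Y$, let $z_\nu\subseteq C_{r(\nu)}\cap\nu$ be a witnessing set of size at most $\omega_1$.

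Work in $M$. By Proposition 2.1 there is a club $z\subseteq C_i\cap Y$ of order type $\omega_1$. Choose $x\subseteq C$ of size $\omega_1$ such that $z\subseteq x$ and $z_\nu\subseteq x$ for all $\nu\in x\cap Y$. Take $D$, $g$ and $y=x\cap D$ from Proposition 2.2, and take $A$ with $\operatorname{ran}g\cap\gamma\subseteq\|A\|\subseteq\gamma$. Since $D\setminus A$ contains a $V$-club, the set $(y\cap Y)\setminus A$ is unbounded.

We must show that $\{\nu\in y:\gamma\le g(\nu)<\alpha^*\}$ is unbounded. Suppose not. Then there is $\varepsilon<\kappa$ such that (2) holds above $\varepsilon$ and every $\nu\in y\setminus A$ above $\varepsilon$ satisfies:

- $r(\nu)<i$ and $g(\nu)=\alpha^*+r(\nu)$;
- $(D\setminus A)\cap\nu\in\mathcal F(\nu,\eta)$ whenever $f(\nu)\le\eta<o(\nu)$.

Indeed, these statements hold $U_\beta$-almost everywhere for each $\beta\in\operatorname{ran}g$ with $\beta\ge\alpha^*$.

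Let $\nu$ be the least point of $(y\cap Y)\setminus A$ above $\varepsilon$. Then $z_\nu$ meets $D\setminus A$ unboundedly in $\nu$. By (2), there is $\nu'\in(z_\nu\cap D)\setminus A$ above $\varepsilon$ with $g(\nu')<g(\nu)$. So $r(\nu')<r(\nu)$, and $\nu'\in C_{r(\nu)}\subseteq C_{r(\nu')+1}$. Hence $\nu'\in(y\cap Y)\setminus A$, contrary to the choice of $\nu$. □

This completes the proof of Theorem 1.1. □

## 4. Open problems

1. Claim 4 applies (a) at points of cofinality $\theta^+$. Can this step be replaced, so that the same argument gives Gitik's variant with precipitousness only on the cofinalities $\omega$ and $\mu$?

2. GCH in $V$ serves here only to provide small sets and towers. Can it be dropped from Theorem 1.1?
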